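# Nondegenerate Lie algebras with non-vanishing second Poisson cohomology

Claude

*Autonomous unpublished manuscript*

## Abstract

A Lie algebra $\mathfrak g$ is nondegenerate, in the sense of Weinstein, if every Poisson structure with linear part $\mathfrak g$ is linearizable. In the formal category it suffices that $H^2(\mathfrak g,S^k\mathfrak g)=0$ for all $k\ge2$. We prove that this condition is not necessary.

We construct a $49$-dimensional Lie algebra which is formally and analytically nondegenerate although $H^2(\mathfrak g,S^2\mathfrak g)\neq0$. Its enveloping algebra is rigid but not infinitesimally rigid.

We also construct a $53$-dimensional real Lie algebra which is formally and analytically nondegenerate, while its complexification is degenerate. Hence no condition that is insensitive to extension of scalars characterizes nondegeneracy.

## Introduction

This paper concerns the linearization of Poisson structures at a zero. The linear part of such a structure is a Lie algebra $\mathfrak g$. Weinstein [W] called $\mathfrak g$ *nondegenerate* if every Poisson structure with this linear part is linearizable, and raised the problem of determining the nondegenerate Lie algebras. His argument for semisimple Lie algebras shows that the condition
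$$H^2(\mathfrak g,S^k\mathfrak g)=0\quad\text{for all }k\ge2 \tag{W}$$
implies formal nondegeneracy.

Conn [C] proved that semisimple Lie algebras are analytically nondegenerate. Further nondegenerate Lie algebras were found by Dufour [D] and Dufour–Zung [DZ1], among others; see the accounts in [DZ2, FM]. Bordemann, Makhlouf and Petit [BMP] related the problem to the rigidity of the enveloping algebra $U\mathfrak g$. To our knowledge it has remained open whether (W) is necessary. We answer this question in the negative, in two ways.

Our first main result (Theorem 3.1) is a Lie algebra, defined over $\mathbb Q$, which violates (W) and is formally nondegenerate over every field of characteristic zero. Over $\mathbb R$ and $\mathbb C$ it is also analytically nondegenerate. Its enveloping algebra has non-zero second Hochschild cohomology but no non-trivial formal deformation. Associative algebras with this behaviour were constructed in positive characteristic by Gerstenhaber and Schack [GS].

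Our second main result (Theorem 4.1) is that nondegeneracy depends on the ground field. For each non-zero scalar $\delta$ we construct a Lie algebra which is nondegenerate exactly when $\delta$ is not a square. So (W) cannot be repaired by any other condition on the dimensions of the groups $H^p(\mathfrak g,S^k\mathfrak g)$. We do not classify nondegenerate Lie algebras, and we make no claim of nondegeneracy in the $C^\infty$ category.

Both examples are semidirect products $\mathfrak h\ltimes V$ with a large abelian ideal. This idea is due to Richardson [R], who used it to find rigid Lie algebras with $H^2(\mathfrak g,\mathfrak g)\ne0$. Here infinitely many cohomology groups must be controlled at once. We do this by reduction along the coisotropic subspace $V^*\subset\mathfrak g^*$, which also detects the Kuranishi obstruction. A similar passage to a finite-dimensional quadratic equation appears in the work of Etingof and Schiffmann [ES] on dynamical $r$-matrices.

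Section 1 fixes conventions. Section 2 carries out the reduction. Sections 3 and 4 contain the two examples. The appendix deals with convergence.

## 1. Preliminaries

We recall the deformation complex of a linear Poisson structure. Throughout, $F$ is a field of characteristic zero and Lie algebras are finite-dimensional.

For a finite-dimensional vector space $V$, put
$$\mathfrak X^p_k(V^*)=\operatorname{Hom}(\wedge^pV,S^kV),\qquad \mathfrak X^p(V^*)=\bigoplus_k\mathfrak X^p_k(V^*).$$
These are the polynomial multivector fields on $V^*$, and they act on $SV$ as multi-derivations. For bivector fields $\beta,\gamma$ we define a trivector field by
$$(\beta\circ\gamma)(x,y,z)=\beta(x,\gamma(y,z))+\beta(y,\gamma(z,x))+\beta(z,\gamma(x,y)),\qquad x,y,z\in V.$$
Up to sign, $[\![\beta,\gamma]\!]=\beta\circ\gamma+\gamma\circ\beta$ is the Schouten bracket. The field $\beta$ is Poisson iff $\beta\circ\beta=0$.

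Let $\mathfrak g$ be a Lie algebra with bracket $\pi_1$. Then $C^p_k=\mathfrak X^p_k(\mathfrak g^*)$ is the space of Chevalley–Eilenberg cochains with values in $S^k\mathfrak g$. On $2$-cochains the differential is $d=[\![\pi_1,-]\!]$.

A formal series $\pi=\pi_1+\pi_2+\cdots$, with $\pi_k\in C^2_k$, is Poisson iff
$$d\pi_k+\sum_{i+j=k+1,\ i,j\ge2}\pi_i\circ\pi_j=0\qquad(k\geq 2). \tag{1.1}$$
In particular its first non-zero nonlinear term is a cocycle. Moreover the *Kuranishi obstruction* $\pi_2\circ\pi_2$ is a coboundary.

**Definition 1.1.** The Lie algebra $\mathfrak g$ is *formally nondegenerate* if every such Poisson structure is carried to $\pi_1$ by a formal change of coordinates tangent to the identity. Otherwise it is *formally degenerate*. For $F=\mathbb R$ or $\mathbb C$, *analytic* nondegeneracy is defined in the same way, with convergent series.

**Remark 1.2.** Let $\varphi\in C^1_k$, with $k\ge2$. Passing to the coordinates $x+\varphi(x)+(\text{higher terms})$ leaves $\pi_j$ unchanged for $j<k$ and replaces $\pi_k$ by $\pi_k+d\varphi$. This is why (W) is sufficient.

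## 2. The deformation complex of a semidirect product

In this section we compute $H^2(\mathfrak g,S\mathfrak g)$ for a class of semidirect products. We deduce a criterion for nondegeneracy that does not require (W).

### 2.1 The setting

Let $V$ be a finite-dimensional module over a Lie algebra $\mathfrak h$. Set $\mathfrak g=\mathfrak h\ltimes V$, with $V$ abelian, and $W=V^*$. Each $a\in\mathfrak h$ gives a linear vector field $\rho(a)$ on $W$, defined by $\rho(a)(v)=a\cdot v$.

**Definition 2.1.** The pair $(\mathfrak h,V)$ is *admissible* if:

1. $\mathfrak h$ is reductive and $V$ is a semisimple $\mathfrak h$-module;
2. some central element $t\in\mathfrak h$ acts on $V$ as the identity;
3. over the algebraic closure of $F$, the set $\Sigma\subset W$ of points with non-zero stabilizer in $\mathfrak h$ has codimension at least $3$.

We introduce the spaces of reduced multivector fields
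$$R^p=\mathfrak X^p(W)\big/\big(\rho(\mathfrak h)\wedge\mathfrak X^{p-1}(W)\big),\qquad \mathfrak a^p=(R^p)^{\mathfrak h}.$$
For an admissible pair, every class in $\mathfrak a^p$ has an invariant representative, by semisimplicity. Since $t$ acts on $\mathfrak X^p_k(W)$ as $k-p$, this representative lies in $\mathfrak X^p_p(W)$.

There are two natural maps.

- The *projection* $P:\mathfrak X^p(\mathfrak g^*)\to R^p$ restricts a cochain to $\wedge^pV$, sets the variables in $\mathfrak h$ equal to zero, and takes the class of the result.
- The *immersion* $I:\mathfrak X^p(W)\to\mathfrak X^p(\mathfrak g^*)$ extends a multivector field so that it vanishes whenever one argument lies in $\mathfrak h$.

**Remark 2.2.** Call $v\in V$ *conormal at* $w\in W$ if $\langle a\cdot v,w\rangle=0$ for all $a\in\mathfrak h$. Suppose that $T\in\mathfrak X^p(W)$ satisfies $T(v_1,\dots,v_p)(w)\neq0$ for some $v_i$ conormal at $w$. Then $T$ is non-zero in $R^p$.

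### 2.2 Reduction: the statements

Let $(\mathfrak h,V)$ be admissible.

**Proposition 2.3.**

1. $P\circ d=0$, and $I\beta$ is a cocycle for every invariant bivector field $\beta$ on $W$.
2. $P$ induces an isomorphism $H^2(\mathfrak g,S^2\mathfrak g)\simeq\mathfrak a^2$, and $H^2(\mathfrak g,S^k\mathfrak g)=0$ for $k\ge3$.
3. If the centre of $\mathfrak h$ is one-dimensional and $\mathfrak a^1=0$, then also $H^2(\mathfrak g,S^k\mathfrak g)=0$ for $k=0,1$.

**Corollary 2.4.**

1. Suppose that every non-zero class in $\mathfrak a^2$ has an invariant representative $\beta$ with $\beta\circ\beta\ne0$ in $R^3$. Then $\mathfrak g$ is formally nondegenerate.
2. Suppose that an invariant Poisson bivector field $\beta$ on $W$ is non-zero in $\mathfrak a^2$. Then $\pi_1+I\beta$ is a polynomial Poisson structure which is not formally linearizable.

**Proposition 2.5.** Let $F=\mathbb R$ or $\mathbb C$. Suppose that $\mathfrak h\otimes_F\mathbb C$ is the Lie algebra of a connected reductive algebraic subgroup of $GL(V\otimes_F\mathbb C)$. If $\mathfrak g$ is formally nondegenerate, then it is analytically nondegenerate.

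The first two statements are proved in Section 2.4, and the third in the appendix.

### 2.3 The cohomology of the abelian ideal

Let $(a_\alpha)$ be a basis of $\mathfrak h$. The complex $C^\bullet(V,S\mathfrak g)$ is $S\mathfrak h\otimes\mathfrak X^\bullet(W)$. Since $[v,a_\alpha]=-\rho(a_\alpha)(v)$, its differential is
$$\partial=-\sum_\alpha\frac{\partial}{\partial a_\alpha}\otimes\big(\rho(a_\alpha)\wedge-\big). \tag{2.1}$$

**Lemma 2.6.** For $q\le2$ we have $H^q(V,S\mathfrak g)\simeq R^q$ as graded $\mathfrak h$-modules.

*Proof.* The complex is the direct sum over $m\ge0$ of the complexes
$$K_m:\quad S^m\mathfrak h\otimes\mathfrak X^0(W)\longrightarrow S^{m-1}\mathfrak h\otimes\mathfrak X^1(W)\longrightarrow\cdots\longrightarrow\mathfrak X^m(W).$$
These are complexes of finite free $SV$-modules, of a classical type (cf. [Wy]). Clearly $H^m(K_m)=R^m$. It remains to prove that $H^q(K_m)=0$ when $q\le 2$ and $q<m$. We may assume that $F$ is algebraically closed.

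Regard $K_m$ as a complex of sheaves on $\Omega=W\setminus\Sigma$. There $\rho(\mathfrak h)$ spans a subbundle of the tangent bundle, which locally has a complement $N$. So $\bigoplus_mK_m$ is locally the tensor product of $\wedge^\bullet N$ with the polynomial de Rham complex $S\mathfrak h\otimes\wedge^\bullet\mathfrak h$. Hence $K_m|_\Omega$ is exact in all degrees $q<m$.

Since $\Sigma$ has codimension at least $3$ in an affine space, $H^0(\Omega,\mathcal O)=SV$ and $H^1(\Omega,\mathcal O)=0$. The first equality and the left exactness of global sections settle the cases $q=0,1$. For $q=2<m$, consider the exact sequence of sheaves on $\Omega$
$$0\to K_m^0\to K_m^1\to\ker(K^2_m\to K^3_m)\to0.$$
It remains exact on global sections, because $H^1(\Omega,K^0_m)=0$. ∎

### 2.4 Reduction: the proofs

*Proof of Proposition 2.3.* (1) Restriction to $V$ is a cochain map, so (2.1) gives $P\circ d=0$. Now evaluate $dI\beta$ on three elements, each in $\mathfrak h$ or in $V$. If at least two lie in $\mathfrak h$, every term vanishes. If exactly one does, the result vanishes by invariance of $\beta$. If none does, it vanishes because $V$ is abelian.

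(2), (3) We use the Hochschild–Serre spectral sequence of the ideal $V$. For a finite-dimensional semisimple module $M$ over the reductive Lie algebra $\mathfrak h$, one has $H^p(\mathfrak h,M)=H^p(\mathfrak h)\otimes M^{\mathfrak h}$ [HS]. Therefore
$$E_2^{p,q}=H^p(\mathfrak h)\otimes H^q(V,S^k\mathfrak g)^{\mathfrak h}.$$
Let $q\le2$. By Lemma 2.6, the second factor is $\mathfrak a^q$ if $k=q$, and zero otherwise. So $H^2(\mathfrak g,S^k\mathfrak g)$ vanishes for $k\ge3$. For $k=0,1,2$ it is, respectively, a subquotient of
$$H^2(\mathfrak h),\qquad H^1(\mathfrak h)\otimes\mathfrak a^1,\qquad\mathfrak a^2.$$
By (1), $P$ maps $H^2(\mathfrak g,S^2\mathfrak g)$ onto $\mathfrak a^2$, so it is an isomorphism. Finally, $H^2(\mathfrak h)$ is the second exterior power of the dual of the centre, which gives (3). ∎

*Proof of Corollary 2.4.* (1) Let $\pi$ be a formal Poisson structure with linear part $\pi_1$, and suppose that $\pi_2$ is not exact. By Proposition 2.3 and Remark 1.2 we may assume that $\pi_2=I\beta$, with $\beta\circ\beta\ne0$ in $R^3$. Applying $P$ to (1.1) with $k=3$ gives $\beta\circ\beta=0$ in $R^3$, a contradiction. So $\pi_2$ can be removed. The higher terms can then be removed one at a time, by Proposition 2.3(2).

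(2) We have $dI\beta=0$ and $I\beta\circ I\beta=I(\beta\circ\beta)=0$, so $\pi_1+I\beta$ is Poisson. Its quadratic term is not exact, and Remark 1.2 applies. ∎

## 3. A first obstructed example

We now exhibit a Lie algebra whose second cohomology is spanned by a single obstructed class.

Let $W$ be the space of pairs $(X,Y)$ of traceless $4\times4$ matrices, and let $V=W^*$. The Lie algebra $\mathfrak h=\mathfrak{sl}_4\oplus\mathfrak{gl}_2$ acts on $W$ by simultaneous commutators and by linear substitutions of $X$ and $Y$. Set
$$\mathfrak g=\mathfrak h\ltimes V\simeq(\mathfrak{sl}_4\oplus\mathfrak{gl}_2)\ltimes(\mathfrak{sl}_4\otimes F^2),\qquad\dim\mathfrak g=49.$$

**Theorem 3.1.**

1. $H^2(\mathfrak g,S\mathfrak g)=H^2(\mathfrak g,S^2\mathfrak g)$ is one-dimensional.
2. $\mathfrak g$ is formally nondegenerate. For $F=\mathbb R$ or $\mathbb C$ it is analytically nondegenerate.
3. $HH^2(U\mathfrak g,U\mathfrak g)$ is one-dimensional, but every formal one-parameter deformation of the associative algebra $U\mathfrak g$ is trivial.

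### 3.1 Admissibility

**Lemma 3.2.** The pair $(\mathfrak h,V)$ is admissible.

*Proof.* Only condition 3 needs proof. We work over the algebraic closure. We have $\dim W=30$, and the linearly dependent pairs form a set of dimension $16$.

If an independent pair lies in $\Sigma$, then the plane $\Pi$ that it spans is stable under $\operatorname{ad}a$ for some non-zero $a\in\mathfrak{sl}_4$. By Jordan decomposition we may take $a$ semisimple or nilpotent. Let $e$ be the dimension of its centralizer, so that $e\le9$.

Every eigenspace of $\operatorname{ad}a$ has dimension at most $e$. This is clear for nilpotent $a$. If $a$ is semisimple, with eigenvalue multiplicities $n_\mu$, then the eigenspace for $\lambda\ne0$ has dimension
$$\sum_\mu n_\mu n_{\mu+\lambda}<\sum_\mu n_\mu^2=e+1.$$
The same bound holds on quotients of $\mathfrak{sl}_4$ by stable subspaces, as one sees by comparing cokernels.

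A stable plane $\Pi$ contains an eigenline $\ell$, and $\Pi/\ell$ is an eigenline in $\mathfrak{sl}_4/\ell$. So the stable planes form a family of dimension at most $2e-2$. This family is preserved by the centralizer of $a$. Its $SL_4$-saturation therefore has dimension at most $(2e-2)+(15-e)\le22$.

Only finitely many saturations occur. Indeed, there are finitely many nilpotent orbits, and the diagonal matrices give finitely many eigenspace decompositions of $\mathfrak{sl}_4$. A plane has a $4$-dimensional family of bases, so $\dim\Sigma\le26$. ∎

### 3.2 The Kuranishi obstruction

Write $A*B=AB+BA$ and $Z=[X,Y]$. The space $V$ is spanned by the functions $x_A=\operatorname{tr}(AX)$ and $y_A=\operatorname{tr}(AY)$, with $A\in\mathfrak{sl}_4$. Define
$$\beta(x_A,x_B)=\beta(y_A,y_B)=0,\qquad\beta(x_A,y_B)=\operatorname{tr}\big(Z\,(A*B)\big). \tag{3.1}$$
In terms of $V=\mathfrak{sl}_4\otimes F^2$, this reads $\beta(A\otimes u,B\otimes u')=\det(u,u')\operatorname{tr}(Z(A*B))$. The entries of $Z$ transform under $GL_2$ by the determinant, so $\beta$ is invariant.

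**Lemma 3.3.** We have $\beta\neq0$ in $R^2$ and $\beta\circ\beta\neq0$ in $R^3$.

*Proof.* The derivation $\beta(x_A,-)$ kills $X$ and sends $Y$ to the traceless part of $Z*A$. So it sends $Z$ to $[X,Z*A]$, and
$$(\beta\circ\beta)(x_A,x_B,y_Q)=\operatorname{tr}\Big(\big([X,Z*A]*B-[X,Z*B]*A\big)Q\Big).$$
Put $D=[X,Z]$. Expanding gives $(D*A)*B-(D*B)*A=[D,[A,B]]$. Hence, at a point where $X$ commutes with $A$ and $B$,
$$(\beta\circ\beta)(x_A,x_B,y_Q)=\operatorname{tr}\big([A,B]\,[Q,D]\big). \tag{3.2}$$

Let $E_{ij}$ be the matrix units, and choose
$$X=\operatorname{diag}(1,1,1,-3),\qquad Y=E_{12}+E_{23}+E_{34}+E_{41},$$
$$A=E_{11}-E_{22},\qquad B=E_{12},\qquad Q=Y^2=E_{13}+E_{24}+E_{31}+E_{42}.$$
Then $[X,A]=[X,B]=[Y,Q]=0$. Each of $A,B,Q$ is orthogonal to both $X$ and $Y$ for the trace form. So $x_A,x_B,y_Q$ are conormal at $(X,Y)$.

At this point
$$Z=4(E_{34}-E_{41}),\qquad D=16(E_{34}+E_{41}),\qquad B*Q=E_{14}+E_{32},$$
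$$[A,B]=2E_{12},\qquad[Q,D]=16(E_{14}+E_{21}-E_{32}-E_{43}).$$
Thus $\beta(x_B,y_Q)=-4$, and (3.2) equals $32$. Remark 2.2 gives both claims. ∎

**Lemma 3.4.** We have $\mathfrak a^1=0$, and $\mathfrak a^2$ is spanned by the class of $\beta$.

*Proof.* The module $V$ is absolutely irreducible. So the invariant vector fields are the multiples of $\rho(t)$, and $\mathfrak a^1=0$.

Put $L=\mathfrak{sl}_4$. Labelling irreducible modules by their dimensions, we have
$$\wedge^2L=\mathbf{15}\oplus\mathbf{45}\oplus\mathbf{45}^*,\qquad S^2L=\mathbf 1\oplus\mathbf{15}\oplus\mathbf{20}\oplus\mathbf{84}.$$
The only common constituent is the adjoint module. Moreover
$$\wedge^2V=(\wedge^2L\otimes S^2F^2)\oplus(S^2L\otimes\wedge^2F^2),\qquad S^2V=(S^2L\otimes S^2F^2)\oplus(\wedge^2L\otimes\wedge^2F^2).$$
So the space of invariant bivector fields is two-dimensional.

For $b\in L$, let $\kappa(b)$ be the linear vector field whose value at $(X,Y)$ is the traceless part of $(b*X,b*Y)$. Take bases $(e_\alpha)$, $(e^\alpha)$ of $L$ that are dual for the trace form. Then $\tau=\sum_\alpha\rho(e_\alpha)\wedge\kappa(e^\alpha)$ is invariant and vanishes in $R^2$. It is not the zero field, since
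$$\pm\tau(x_A,x_B)=\operatorname{tr}\big([X,A](X*B)-[X,B](X*A)\big)=2\operatorname{tr}\big(X^2[A,B]\big).$$
Hence $\dim\mathfrak a^2\le1$, and Lemma 3.3 completes the proof. ∎

*Proof of Theorem 3.1(1), (2).* Combine Lemmas 3.2–3.4 with Proposition 2.3, Corollary 2.4(1) and Proposition 2.5. ∎

### 3.3 Rigidity of the enveloping algebra

*Proof of Theorem 3.1(3).* By [CE, Chapter XIII] and symmetrization,
$$HH^2(U\mathfrak g,U\mathfrak g)\simeq H^2(\mathfrak g,U\mathfrak g)\simeq H^2(\mathfrak g,S\mathfrak g).$$
This space is one-dimensional by (1).

Let $\mathcal A=(U\mathfrak g[[\varepsilon]],\star)$ be a formal deformation. Choose a linear map $s:\mathfrak g\to\mathcal A$ which reduces to the inclusion modulo $\varepsilon$. Symmetrized $\star$-products of the elements $s(x)$ define an isomorphism of $F[[\varepsilon]]$-modules $\hat s:S\mathfrak g[[\varepsilon]]\to\mathcal A$. Define cochains $c_j$ with values in $S\mathfrak g$ by
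$$[s(x),s(y)]_\star=\hat s\big([x,y]+c(x,y)\big),\qquad c=\sum_{j\ge1}\varepsilon^jc_j.$$
If $c=0$, then $s$ extends to an isomorphism from the trivial deformation to $\mathcal A$. So it suffices to prove the following claim, because the successive corrections converge $\varepsilon$-adically.

*If $c=O(\varepsilon^k)$, then $s$ can be changed by $O(\varepsilon^k)$ so that $c=O(\varepsilon^{k+1})$.*

For $x\in\mathfrak g$ write $[s(x),\hat s(f)]_\star=\hat s\big(x\cdot f+N(x,f)\big)$. By the Leibniz rule, $\hat s\big(N(x,y_1\cdots y_n)\big)$ is the sum over $i$ of the symmetrized products of
$$s(y_1),\ \dots,\ \hat s(c(x,y_i)),\ \dots,\ s(y_n).$$
Hence $N=\varepsilon^kN_k+O(\varepsilon^{k+1})$, where $N_k$ is computed from $c_k$ and the undeformed product.

The Jacobi identity in $\mathcal A$ reads $dc(x,y,z)+\sum_{\rm cyc}N(x,c(y,z))=0$. Its coefficients of $\varepsilon^k$ and $\varepsilon^{2k}$ give
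$$dc_k=0,\qquad dc_{2k}(x,y,z)+\sum_{\rm cyc}N_k(x,c_k(y,z))=0. \tag{3.3}$$

Replacing $s$ by $s+\varepsilon^k\hat s\circ\varphi$ replaces $c_k$ by $c_k+d\varphi$. So we may assume that $c_k=\lambda I\beta$, with $\lambda\in F$. For quadratic $f$, the polynomial $N_k(x,f)$ then has degree at most $3$. Its cubic part is $\lambda I\beta(x,f)$, since $\operatorname{gr}U\mathfrak g=S\mathfrak g$. Apply $P$ to the cubic part of the second equation in (3.3). We obtain $\lambda^2\,\beta\circ\beta=0$ in $R^3$, so $\lambda=0$ by Lemma 3.3. ∎

## 4. A second obstructed example

In this section the Kuranishi obstruction is a product of two linear forms. A Galois twist exchanges them and leaves no non-zero rational solution.

For each edge $e=ij$ of the complete graph on $\{1,2,3,4\}$, let $A_e$ be a copy of $F^2$. Set
$$V_1=A_{13}\otimes A_{14}\otimes A_{12},\qquad V_2=A_{24}\otimes A_{23}\otimes A_{12},$$
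$$V_3=A_{13}\otimes A_{23}\otimes A_{34},\qquad V_4=A_{24}\otimes A_{14}\otimes A_{34}.$$
The standard basis of $V_i$ is denoted by $v^i_{abc}$, with $a,b,c\in\{0,1\}$. Put
$$V=\bigoplus_iV_i,\qquad\mathfrak t=\{u\in F^4:u_1+u_2=u_3+u_4\},\qquad\mathfrak h=\mathfrak t\oplus\bigoplus_e\mathfrak{sl}(A_e),$$
where $u\in\mathfrak t$ acts on $V_i$ as the scalar $u_i$. Then $\mathfrak g=\mathfrak h\ltimes V$ has dimension $3+18+32=53$.

The involution $v^1_{abc}\leftrightarrow v^3_{abc}$, $v^2_{abc}\leftrightarrow v^4_{abc}$ normalizes $\mathfrak h$. So it extends to an automorphism $\sigma$ of $\mathfrak g$, with eigenspaces $\mathfrak g^\pm$. For $\delta\in F^\times$, let $\mathfrak g_\delta$ be the Lie algebra obtained by multiplying the bracket $\mathfrak g^-\times\mathfrak g^-\to\mathfrak g^+$ by $\delta$. Equivalently,
$$\mathfrak g_\delta\simeq\mathfrak g^+\oplus\sqrt\delta\,\mathfrak g^-\subset\mathfrak g\otimes F(\sqrt\delta).$$

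**Theorem 4.1.** For every $\delta$, the space $H^2(\mathfrak g_\delta,S^2\mathfrak g_\delta)$ is two-dimensional. The Lie algebra $\mathfrak g_\delta$ is formally nondegenerate if and only if $\delta$ is not a square in $F$.

The real Lie algebra $\mathfrak g_{-1}$ is also analytically nondegenerate, while its complexification is formally and analytically degenerate.

### 4.1 Admissibility

**Lemma 4.2.** The pair $(\mathfrak h,V)$ is admissible.

*Proof.* Condition 1 is clear, and condition 2 holds with $t=(1,1,1,1)$. For condition 3 we work over the algebraic closure. A point of $W$ is a quadruple $w=(w_1,\dots,w_4)$ of $2\times2\times2$ tensors.

Call such a tensor *concise* if its three flattenings, which are $2\times4$ matrices, all have rank $2$. Non-concise tensors have codimension $3$. So we may restrict to the open set where all $w_i$ are concise.

For an edge $e$ at $i$, contracting $w_i$ with a vector in $A_e$ gives a $2\times2$ matrix. Its determinant is a binary quadratic form $q_{i,e}$ on $A_e$. This form is equivariant for $SL(A_e)$ and invariant under the other two special linear groups acting on $w_i$. It is non-zero, because a pencil of singular $2\times2$ matrices has a common left or right kernel, which contradicts conciseness.

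Suppose that a non-zero element $(u,(a_e))\in\mathfrak h$ fixes $w$. Let $\Gamma$ be the set of edges with $a_e\ne0$. It is non-empty, since all $w_i\neq0$. No vertex lies on exactly one edge $e$ of $\Gamma$, for conciseness would force the traceless matrix $a_e$ to be a scalar. So $\Gamma$ contains a cycle. Orient it and choose three of its edges $e_s=(i_s\to j_s)$, $s=1,2,3$. Their initial vertices $i_s$ are distinct.

Both $q_s=q_{i_s,e_s}$ and $q_s'=q_{j_s,e_s}$ are eigenvectors of $a_{e_s}$. Their roots are therefore among the at most two fixed points of $a_{e_s}$ on $\mathbb P(A_{e_s})$. Hence
$$\operatorname{Disc}(q_s)=0\quad\text{or}\quad\operatorname{Res}(q_s,q'_s)=0,\qquad s=1,2,3. \tag{4.1}$$
There are finitely many choices of edges, so it suffices to show that (4.1) defines a set of codimension at least $3$.

For $J\subset\{1,2,3\}$, let $Y_J$ be defined by $\operatorname{Disc}(q_s)=0$ for $s\in J$. Each of these equations is a non-zero polynomial in $w_{i_s}$ alone, so $Y_J$ has codimension $|J|$.

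Let $G=\prod_{s\notin J}SL(A_{e_s})$ act on $Y_J$, with the factor indexed by $s$ acting on $w_{i_s}$ *only*. This factor moves $q_s$ and fixes the other five forms. Moreover $\operatorname{Res}(g\cdot q_s,q_s')$ is a non-zero function of $g\in SL(A_{e_s})$. So, for each $w\in Y_J$, the resultants with $s\notin J$ all vanish at $g\cdot w$ only for $g$ in a subset of $G$ of codimension $3-|J|$. The action map $G\times Y_J\to Y_J$ is a trivial fibration. Hence these resultants cut out a subset of codimension at least $3-|J|$ in $Y_J$. ∎

### 4.2 The Kuranishi obstruction

Let $\epsilon_{01}=-\epsilon_{10}=1$ and $\epsilon_{00}=\epsilon_{11}=0$. We define two invariant bivector fields by
$$\beta_+(v^1_{abk},v^2_{dcl})=\epsilon_{kl}\sum_{m,n}\epsilon_{mn}\,v^3_{acm}v^4_{dbn},\qquad
\beta_-(v^3_{acm},v^4_{dbn})=\epsilon_{mn}\sum_{k,l}\epsilon_{kl}\,v^1_{abk}v^2_{dcl}.$$
All components not determined by skew-symmetry are zero. The involution $\sigma$ exchanges $\beta_+$ and $\beta_-$.

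**Lemma 4.3.** The classes of $\beta_+$ and $\beta_-$ form a basis of $\mathfrak a^2$.

*Proof.* The decomposition of $V$ gives a $\mathbb Z^4$-grading on $\mathfrak X^\bullet(W)$ and on $R^\bullet$. The multidegree of a homogeneous $\mathfrak t$-invariant field is a multiple of $\chi=(-1,-1,1,1)$. A bivector field contains only two derivatives, so the multiple is $0$ or $\pm\chi$.

In multidegree $\chi$ we need equivariant maps $V_1\otimes V_2\to V_3\otimes V_4$. With $M=A_{13}\otimes A_{14}\otimes A_{23}\otimes A_{24}$, these are maps $A_{12}^{\otimes2}\otimes M\to A_{34}^{\otimes2}\otimes M$. They form a line, spanned by $\beta_+$.

At points with $w_1=w_2=0$, every element of $V_1\oplus V_2$ is conormal, and $\beta_+$ does not vanish at all such points. So $\beta_+\ne0$ in $R^2$, by Remark 2.2. Applying $\sigma$ settles multidegree $-\chi$.

In multidegree $0$ there are two kinds of components.

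- Equivariant maps $\wedge^2V_i\to S^2V_i$. These vanish, since $V_i\otimes V_i$ is multiplicity free.
- Equivariant endomorphisms of $V_i\otimes V_j$, with $i\ne j$. The two modules share only the factor $A_{ij}$, so these form a two-dimensional space.

The bivector fields of the second kind are spanned by
$$E_i\wedge E_j\qquad\text{and}\qquad\sum_\alpha\rho_i(e_\alpha)\wedge\rho_j(e^\alpha).$$
Here $E_i$ is the Euler field of $V_i$ and $\rho_i$ is the action on $V_i$ alone. The bases $(e_\alpha)$, $(e^\alpha)$ of $\mathfrak{sl}(A_{ij})$ are dual for the trace form.

The first field vanishes in $R^2$ because $\rho(\mathfrak t)$ has codimension one in the span of the $E_i$. The second equals $\sum_\alpha\rho(e_\alpha)\wedge\rho_j(e^\alpha)$, because $\sum_\alpha\rho_j(e_\alpha)\wedge\rho_j(e^\alpha)=0$. So it vanishes in $R^2$ too. ∎

**Lemma 4.4.** For $\beta=\lambda\beta_++\mu\beta_-$ we have $\beta\circ\beta=\lambda\mu\,[\![\beta_+,\beta_-]\!]$. Moreover $[\![\beta_+,\beta_-]\!]\ne0$ in $R^3$.

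*Proof.* The coefficients of $\beta_+$ do not involve the variables that $\beta_+$ differentiates, and the same holds for $\beta_-$. So both are Poisson, which gives the first assertion.

Take $p=v^1_{000}$, $q=v^2_{001}$ and $r=v^3_{110}$. Only one term of the bracket survives:
$$\begin{aligned}[\![\beta_+,\beta_-]\!](p,q,r)&=\beta_-\big(r,\beta_+(p,q)\big)=\beta_-\big(v^3_{110},\,v^3_{000}v^4_{001}-v^3_{001}v^4_{000}\big)\\&=v^3_{000}\big(v^1_{100}v^2_{011}-v^1_{101}v^2_{010}\big).\end{aligned}$$
Let $w$ be the point where $v^1_{101}=v^2_{010}=v^3_{000}=1$ and all other coordinates vanish. The expression above equals $-1$ at $w$.

An element of $\mathfrak h$ sends a basis vector of $V_i$ to a combination of basis vectors that differ from it in at most one lower index. Each of $p,q,r$ differs in two indices from the only coordinate of its summand that is non-zero at $w$. So $p,q,r$ are conormal at $w$, and Remark 2.2 applies. ∎

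*Proof of Theorem 4.1.* We have $\mathfrak g_\delta=\mathfrak h_\delta\ltimes V_\delta$, and $(\mathfrak h_\delta,V_\delta)$ becomes isomorphic to $(\mathfrak h,V)$ over $F(\sqrt\delta)$. Since $\sigma$ fixes $t$, this pair is admissible. The dimension of $H^2$ follows from Proposition 2.3 and Lemma 4.3.

If $\delta$ is a square, then $\mathfrak g_\delta\simeq\mathfrak g$. By Corollary 2.4(2), the polynomial Poisson structure $\pi_1+I\beta_+$ is not formally linearizable.

Suppose that $\delta$ is not a square, and let $\lambda\mapsto\bar\lambda$ be the conjugation of $F(\sqrt\delta)$. The tensors defined over $F$ for the twisted pair are those fixed by the composition of $\sigma$ with conjugation. So the classes in its space $\mathfrak a^2$ are represented by the invariant fields
$$\beta=\lambda\beta_++\bar\lambda\beta_-,\qquad\lambda\in F(\sqrt\delta).$$
By Lemma 4.4, $\beta\circ\beta=\lambda\bar\lambda\,[\![\beta_+,\beta_-]\!]$ is non-zero in $R^3$ whenever $\lambda\ne0$. So $\mathfrak g_\delta$ is formally nondegenerate, by Corollary 2.4(1).

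Finally, $\mathfrak t$ is the Lie algebra of an algebraic torus, so Proposition 2.5 applies to the real Lie algebra $\mathfrak g_{-1}$. ∎

## Appendix A. Convergence

Here we prove Proposition 2.5. We first bound the solutions of the cohomological equation. We then run a degree-doubling iteration, as in [C].

We complexify everything. Let $K$ be a maximal compact subgroup of the reductive group, chosen stable under complex conjugation if $F=\mathbb R$. Fix a Hermitian norm on $\mathfrak g^*$ which is invariant under $K$ (and under conjugation if $F=\mathbb R$), with $\mathfrak h^*\perp W$. Write $\|\cdot\|_\varrho$ for the supremum norm on the ball $B_\varrho$ of radius $\varrho$.

We use the following theorem of Hörmander [H, Theorem 7.6.11], with weight $|z|$. For every polynomial matrix $M$ on $\mathbb C^n$ there are constants $C,N$ such that, for every entire vector $u$, there is an entire vector $u'$ with $Mu'=Mu$ and
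$$\int|u'|^2e^{-|z|}(1+|z|^2)^{-N}\le C\int|Mu|^2e^{-|z|}. \tag{A.1}$$

**Lemma A.1.** There are constants $C,N$ such that every cocycle $c\in C^2_k$, $k\ge3$, has a primitive $\varphi\in C^1_k$ with $\|\varphi\|_1\le Ck^N\|c\|_1$. If $F=\mathbb R$ and $c$ is real, then $\varphi$ can be chosen real.

*Proof.* Every element of $K$ is $\exp a$, with $a$ in a fixed bounded subset of its Lie algebra. Cartan's formula gives
$$\exp(a)\cdot c-c=d\int_0^1\exp(sa)\cdot\iota_ac\,ds.$$
So $c$ differs from its $K$-average by the differential of a cochain of norm $O(\|c\|_1)$, uniformly in $k$. We may therefore assume that $c$ is invariant. By Proposition 2.3 and averaging, it has an invariant primitive.

Invariance under $t$ places all invariant cochains in $S\mathfrak h\otimes\mathcal E$, where
$$\mathcal E=\wedge^\bullet\mathfrak h^*\otimes\bigoplus_q\mathfrak X^q_q(W)$$
is finite-dimensional. Let $L'_\alpha$ and $L''_\alpha$ be the actions of $a_\alpha$ on $\wedge^\bullet\mathfrak h^*$ and on $C^\bullet(V,S\mathfrak g)$, and let $(a^\alpha)$ be the dual basis. Then
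$$d=\sum_\alpha a^\alpha\wedge\big(\tfrac12L'_\alpha+L''_\alpha\big)\pm\partial.$$
On invariant cochains $L_\alpha''=-L_\alpha'$. There $d$ agrees with
$$d'=-\tfrac12\sum_\alpha a^\alpha\wedge L'_\alpha\pm\partial.$$
By (2.1), $d'$ is a differential operator with *constant coefficients* on $\mathcal E$-valued polynomials on $\mathfrak h^*$. It is $K$-equivariant and preserves the total polynomial degree $k$. So it suffices to solve $d'\varphi=c$ with a loss polynomial in $k$, and then to average $\varphi$.

In the Fischer inner product on $S\mathfrak h$, differentiation is adjoint to multiplication. So the adjoint of $d'$ is multiplication by a polynomial matrix $M$. In each degree, $d'$ and $M$ have the same non-zero singular values. It therefore suffices to invert $M$ on its image with polynomial loss.

For $u$ of total degree $k$, apply (A.1) and keep only the component of $u'$ of total degree $k$. This preserves $Mu'=Mu$. It also preserves (A.1), because homogeneous components are orthogonal.

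The degrees on $\mathfrak h^*$ that occur lie between $k-2$ and $k$. On this range the Fischer norm, the two norms in (A.1) and $\|\cdot\|_1$ are all comparable to the $L^2$ norm on the unit sphere of $\mathfrak h^*$. Each comparison holds up to a normalizing factor and a power of $k$, and the normalizing factor is the same in source and target. This gives the required bound. For real $c$, take the real part of $\varphi$. ∎

*Proof of Proposition 2.5.* Let $\pi$ be an analytic Poisson structure with linear part $\pi_1$. Fix a large integer $\nu_0$. By formal nondegeneracy, after a polynomial change of coordinates and a homothety, the following holds for $\nu=\nu_0$ and $\varrho_{\nu_0}=1$:
$$\pi=\pi_1+r,\qquad r=O(|x|^{2^\nu+1}),\qquad\|r\|_{\varrho_\nu}\le1. \tag{A.2}$$

Assume (A.2) for some $\nu\geq\nu_0$. Put $m=2^\nu$, $\eta=\nu^{-2}$ and $\varrho_{\nu+1}=\varrho_\nu e^{-3\eta}$. For $\nu_0$ large, all these radii exceed $1/2$.

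By (1.1), the homogeneous components $r_k$ with $m<k\le2m$ are cocycles. By Cauchy's inequality, $\|r_k\|_{\varrho_\nu}\le1$. Choose $\varphi_k$ with $d\varphi_k=-r_k$ as in Lemma A.1, and let $\varphi$ be their sum. Homogeneity and the Schwarz lemma give
$$\|\varphi\|_{\varrho_\nu e^{-\eta}}+\|r\|_{\varrho_\nu e^{-\eta}}\le\theta:=C'm^{N+1}e^{-m\eta},$$
with $C'$ independent of $\nu$. Note that $\theta/\eta\to0$ as $\nu\to\infty$.

On $B_{\varrho_\nu e^{-2\eta}}$ the derivative of $\varphi$ is $O(\theta/\eta)$. So, for $\nu_0$ large, $\Phi_\nu=\mathrm{id}+\varphi$ maps this ball biholomorphically onto a set containing $B_{\varrho_{\nu+1}}$. Moreover
$$\|(\Phi_\nu)_*\pi-\pi_1\|_{\varrho_{\nu+1}}=O(\theta/\eta),$$
which is at most $1$ for $\nu_0$ large. Finally,
$$(\Phi_\nu)_*\pi=\pi_1+r+d\varphi+O(|x|^{2m+1})=\pi_1+O(|x|^{2m+1}).$$
This is (A.2) for $\nu+1$.

The maps $\Phi_{\nu_0}^{-1}\circ\cdots\circ\Phi_\nu^{-1}$ send $B_{1/2}$ into $B_1$, and their Taylor coefficients stabilize. By Montel's theorem they converge to a holomorphic map tangent to the identity. This map carries $\pi_1$ to $\pi$, and it is real if $F=\mathbb R$. ∎
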